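\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\M}{\mathcal M}
\newcommand{\J}{\mathcal J}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\tod}{\overset{d}{\longrightarrow}}
\newcommand{\sgn}{\operatorname{sign}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Adaptive confidence bands for the drift: a short proof]{Adaptive confidence bands for the drift of a discretely observed diffusion: A short proof}
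\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S\"ohl and Trabs constructed adaptive confidence bands for the drift of an ergodic diffusion sampled at a fixed time step. We give a short proof of their theorem and of the multi-scale central limit theorems for the invariant density and the drift on which it rests. All deviation bounds come from one elementary estimate of an exponential moment, and the drift estimator is linearised by one integration by parts. The proof also shows that the data-driven estimator is itself asymptotically Gaussian, so the band needs no Bonferroni correction.
\end{abstract}

\maketitle

\section*{Introduction}

Consider the Langevin diffusion
\[
\dd X_t=b(X_t)\,\dd t+\dd W_t,\qquad X_0=x,
\]
observed at the times $0,\Delta,\dots,(n-1)\Delta$ with $\Delta>0$ fixed. The observations form a Markov chain, and its invariant density $\mu$ determines the drift through $b=\frac12(\log\mu)'$. S\"ohl and Trabs \cite{ST} used this identity to build a confidence band for $b$ on a compact interval. If $b$ is self-similar with unknown H\"older regularity $s$, their band has the prescribed asymptotic coverage, and its diameter is of order $(n/\log n)^{-s/(2s+3)}$ up to a factor that may diverge arbitrarily slowly. The purpose of this paper is a simpler proof of that result, which is Theorem~\ref{thm:main} below.

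Nonparametric inference from low-frequency data was studied by Gobet, Hoffmann and Rei{\ss} \cite{GHR}. For continuous observations, Aeckerle-Willems and Strauch \cite{AS} obtained sup-norm adaptive drift estimators, together with a limit theorem for the density estimator at a data-driven bandwidth. Adaptive bands cannot exist over full smoothness classes, by Low \cite{Low}. Gin\'e and Nickl \cite{GN} obtained them in density estimation by combining self-similarity with Lepski's method \cite{Lep}; see also Bull \cite{Bull}. The band of \cite{ST} joins this approach with the multi-scale spaces of Castillo and Nickl \cite{CN}. We take the estimator, the band and the overall plan from \cite{ST}, the truncation argument for multi-scale limits from \cite{CN}, and the way of locating the selected level from \cite{GN}.

To our knowledge the proof in \cite{ST} is the only one available. Its probabilistic part rests on the regeneration-based concentration inequality of Adamczak and Bednorz \cite{AB}, and therefore on small sets and Lyapunov functions. Its analytic part needs uniform bounds for the derivative of the density estimator and Fourier estimates for inner products of wavelets across scales. None of these tools is used here. We make three changes.

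First, we bound exponential moments directly from the $L^2(\mu)$-contraction of the transition operator (Lemma~\ref{lem:mgf}). The idea of following separately the constant and the centred part of a function is due to Healy \cite{Healy}, who used it for expander walks; see also \cite{GLSS}. Bernstein inequalities under a spectral gap are known \cite{Lez,Pau,JSF}. Huang and Li \cite{HL} have an elementary one under a weaker gap condition, but its variance term is too large for wavelets. The version below takes a few lines to prove. For localised functions of the diffusion its variance term is, to first order, the one for independent observations, and this yields an explicit threshold in Lepski's method.

Second, we integrate by parts before expanding the logarithm, and we keep the projected test functions instead of comparing them with the unprojected ones. Jackson's inequality is then the only approximation result needed. Third, the estimators at neighbouring resolution levels turn out to differ by $o_P(n^{-1/2})$ in the multi-scale norm. Hence the limit theorem survives the random choice of the level.

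Apart from textbook facts on wavelets and scalar diffusions, the proof of Theorem~\ref{thm:main} quotes two results: the classical central limit theorem for a single function of a Markov chain, and the exponential decay implied by a Poincar\'e inequality. No lemma of \cite{ST} is used.

Section~\ref{sec:markov} treats general Markov chains, and Section~\ref{sec:diff} specialises to diffusions. Section~\ref{sec:adapt} contains the adaptive band and the main theorem. Two proofs are deferred to Sections~\ref{sec:proofclt} and~\ref{sec:prooflepski}. Constants denoted by $C$ or hidden in $\lesssim$ and $\asymp$ never depend on $n$, on resolution levels or on translation indices.

\section{Limit theorems for the invariant density of a Markov chain}\label{sec:markov}

\subsection{Preliminaries on Markov chains}

Let $(Z_k)_{k\ge0}$ be a Markov chain on $\R$ with transition kernel $P$ and invariant probability measure $\mu$. It starts at $x$ under $\PP$ and is stationary under $\PP_\mu$. We write $\mu(g)=\int g\,\dd\mu$, $g^\circ=g-\mu(g)$ and $\|g\|_\mu=\mu(g^2)^{1/2}$. For bounded measurable $g$ put
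\[
\mu_n(g)=\frac1n\sum_{k=0}^{n-1}g(Z_k),\qquad \nu_n(g)=\sqrt n\,\big(\mu_n(g)-\mu(g)\big).
\]

\begin{assumption}\label{ass:chain}
There is $\rho\in(0,1)$ with $\|Pg^\circ\|_\mu\le\rho\|g^\circ\|_\mu$ for all $g\in L^2(\mu)$. Moreover, $\varepsilon_m:=\sup_E|P^m(x,E)-\mu(E)|\to0$ as $m\to\infty$.
\end{assumption}

This is implied by Assumption~1 of \cite{ST}. The contraction is assumed there too, and an aperiodic Harris recurrent chain with an invariant probability measure converges in total variation from every starting point \cite[Thm.~13.3.3]{MT}.

The starting point can be removed by a shift. Let $\nu_n^{(m)}$ be defined as $\nu_n$, but from $Z_m,\dots,Z_{m+n-1}$. The law of the process $\nu_n^{(m)}$ under $\PP$ and that of $\nu_n$ under $\PP_\mu$ differ by at most $\varepsilon_m$ on every event, and
\begin{equation}\label{eq:shift}
|\nu_n^{(m)}(g)-\nu_n(g)|\le 2m\|g\|_\infty/\sqrt n .
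\end{equation}
The asymptotic covariances are
\[
\Sigma_{f,g}=\mu(f^\circ g^\circ)+\sum_{k\ge1}\big(\mu(f^\circ P^kg^\circ)+\mu(g^\circ P^kf^\circ)\big).
\]

\begin{lemma}\label{lem:fidi}
Grant Assumption~\ref{ass:chain}. If $g_i^n\to g_i$ uniformly, $i=1,\dots,d$, with bounded limits $g_i$, then $(\nu_n(g_i^n))_{i}\tod N(0,(\Sigma_{g_i,g_l})_{i,l})$ under $\PP$.
\end{lemma}

\begin{proof}
By the theorem of Gordin and Lif\v sic \cite{GL}, a stationary ergodic chain satisfies $\nu_n(g)\tod N(0,\|h\|_\mu^2-\|Ph\|_\mu^2)$ whenever $g^\circ=h-Ph$ with $h\in L^2(\mu)$. The contraction gives ergodicity and the solution $h=\sum_{k\ge0}P^kg^\circ$, for which the variance equals $\Sigma_{g,g}$. It also gives $\E_\mu[\nu_n(g)^2]\le\frac{1+\rho}{1-\rho}\|g\|_\mu^2$, so $g_i^n$ may be replaced by $g_i$. The Cram\'er--Wold device proves the claim under $\PP_\mu$. To pass to $\PP$, use \eqref{eq:shift} and let first $n\to\infty$ and then $m\to\infty$.
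\end{proof}

Our deviation bounds are expressed through
\begin{equation}\label{eq:Q}
Q(g):=\|g\|_\mu^2+\frac8{1-\rho}\,\|g\|_\mu\,\big\|P|g|\big\|_\mu\le\frac9{1-\rho}\|g\|_\mu^2 .
\end{equation}
Note that $Q(\lambda g)=\lambda^2Q(g)$ for $\lambda\in\R$.

\begin{lemma}\label{lem:mgf}
Grant Assumption~\ref{ass:chain}. If $\|g\|_\infty\le(1-\rho)/6$, then
\[
\E_\mu\exp\big(\sqrt n\,\nu_n(g)\big)\le e^{nQ(g)}.
\]
\end{lemma}

\begin{proof}
We may assume $\|g\|_\mu>0$. Set $Tf=P(e^gf)$, so that $\mu(T^n1)=\E_\mu\exp\sum_{k<n}g(Z_k)$. Write $f=a+h$ with $a=\mu(f)$ and $h=f^\circ$. Then
\[
\mu(Tf)=a\mu(e^g)+\mu\big((e^g-1)h\big),\qquad
(Tf)^\circ=a\big(P(e^g-1)\big)^\circ+P\big((e^gh)^\circ\big).
\]
Since $|e^g-1|\le2|g|$, it follows that
\begin{align*}
|\mu(Tf)|&\le\mu(e^g)|a|+2\|g\|_\mu\|h\|_\mu,\\
\|(Tf)^\circ\|_\mu&\le2\big\|P|g|\big\|_\mu|a|+\rho e^{\|g\|_\infty}\|h\|_\mu .
\end{align*}
For the norm $\|f\|_*=|a|+\kappa\|h\|_\mu$ with $\kappa=4\|g\|_\mu/(1-\rho)$ we get
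\[
\|Tf\|_*\le\Big(\mu(e^g)+2\kappa\big\|P|g|\big\|_\mu\Big)|a|+\Big(\frac{1-\rho}2+\rho e^{\|g\|_\infty}\Big)\kappa\|h\|_\mu .
\]
As $e^g\le1+g+g^2$, the first bracket is at most $\Lambda:=1+\mu(g)+Q(g)$. The second is at most $\frac{1+\rho}2+2\|g\|_\infty\le1-\|g\|_\infty\le\Lambda$. Therefore $\mu(T^n1)\le\|T^n1\|_*\le\Lambda^n\le e^{n\mu(g)+nQ(g)}$.
\end{proof}

\begin{lemma}\label{lem:max}
Grant Assumption~\ref{ass:chain}. For every $n$ let $(g_i,V_i,\theta_i)_i$ be a finite family, depending on $n$, of bounded functions $g_i$ and numbers $V_i>0$, $\theta_i\ge1$. Suppose that $Q(g_i)\le V_i$ and $\max_i\|g_i\|_\infty^2\theta_i/V_i=o(n)$. Then
\[
\limsup_{n\to\infty}\PP\Big(|\nu_n(g_i)|>3\sqrt{V_i\theta_i}\text{ for some }i\Big)\le2\limsup_{n\to\infty}\sum_ie^{-\theta_i}.
\]
\end{lemma}

\begin{proof}
Let $\lambda_i=\sqrt{\theta_i/(nV_i)}$. For large $n$, Lemma~\ref{lem:mgf} applies to all the functions $\pm\lambda_ig_i$, and Markov's inequality gives
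\[
\PP_\mu\big(|\nu_n(g_i)|>2\sqrt{V_i\theta_i}\big)\le2e^{\theta_i-2\theta_i}=2e^{-\theta_i}.
\]
For fixed $m$ and large $n$, the bound in \eqref{eq:shift} for $g_i$ is at most $\sqrt{V_i\theta_i}$, for all $i$. The probability in the statement is then at most $2\sum_ie^{-\theta_i}+\varepsilon_m$, and $m$ is arbitrary.
\end{proof}

\subsection{A functional central limit theorem}

Fix a compact interval $I$ and the Daubechies basis $(\phi_{j_0,k},\psi_{j,k}:j\ge j_0,\,k\in\mathbb Z)$ of order $N$, where $\phi$ and $\psi$ are supported in $[0,2N-1]$ and $[-N+1,N]$. We put $\psi_{-1,k}=\phi_{j_0,k}$, so levels $j$ run through $-1,j_0,j_0+1,\dots$. Let $K_j$ be the set of those $k$ for which the supporting interval of $\psi_{j,k}$ meets $I$. Then $|K_j|\lesssim2^j$. With $\ell=2^{-j_0}(2N-1)$, let $S$ and $D$ be the closed neighbourhoods of $I$ of radius $3\ell/2$ and $2\ell$.

The norm of $C^t(D)$ is the sum of the sup-norms of $f,\dots,f^{(\lfloor t\rfloor)}$ and of the H\"older seminorm of $f^{(\lfloor t\rfloor)}$ of order $t-\lfloor t\rfloor$. We have $\|f\|_{C^t(D)}\lesssim\|f\|_{C^s(D)}$ uniformly in $0<t\le s$.

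For $J\ge j_0$ the projection onto the levels $j\le J$ is $\pi_Jf=\sum_k\langle f,\phi_{J+1,k}\rangle\phi_{J+1,k}$. Its kernel is $O(2^J)$, vanishes at distances above $2^{-J-1}(2N-1)\le\ell/2$ from the diagonal, and reproduces polynomials of degree less than $N$. These polynomials are orthogonal to $\psi$; see \cite{HKPT}. Taylor's formula therefore gives, uniformly in $0<t<N$,
\begin{equation}\label{eq:jackson}
\begin{aligned}
\|f-\pi_Jf\|_{L^\infty(S)}&\lesssim2^{-Jt}\|f\|_{C^t(D)},\\
\max_{k\in K_j}|\langle f,\psi_{j,k}\rangle|&\lesssim2^{-j(t+1/2)}\|f\|_{C^t(D)}.
\end{aligned}
\end{equation}
The first bound also holds with $\R$ in place of $S$ and $D$. By compactness of the supports, there is $c_\psi$, depending only on the basis, with
\begin{equation}\label{eq:sup}
\|\pi_Jf\|_{L^\infty(I)}\le c_\psi\sum_{j\le J}2^{j/2}\max_{k\in K_j}|\langle f,\psi_{j,k}\rangle| .
\end{equation}

Given increasing weights $w_j\ge1$, the multi-scale norm of an array $y=(y_{j,k})$ is
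\[
\|y\|_\M=\sup_j\max_{k\in K_j}|y_{j,k}|/w_j .
\]
The arrays with $\max_{k\in K_j}|y_{j,k}|/w_j\to0$ form a separable Banach space $\M_0(w)$. Functions are identified with their arrays of wavelet coefficients. The next statement covers the invariant density and the drift at once.

\begin{proposition}\label{prop:array}
Grant Assumption~\ref{ass:chain}. Let $a_j>0$ satisfy $a_j\sqrt j/w_j\to0$, and let $J_n2^{J_n}=o(n)$. Let $g^n_{j,k}$, $k\in K_j$, be functions that vanish for $j>J_n$, satisfy
\[
\|g_{j,k}^n\|_\mu\lesssim a_j,\qquad\|g_{j,k}^n\|_\infty\lesssim a_j2^{j/2},
\]
and converge uniformly to $g_{j,k}$ for each fixed $(j,k)$. Then $(\nu_n(g^n_{j,k}))_{j,k}\tod\G$ in $\M_0(w)$, where $\G$ is centred Gaussian with covariances $\Sigma_{g_{j,k},g_{l,m}}$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:max} to the levels $L<j\le J_n$, with $V=Ca_j^2$ and $\theta=j$. For every $\varepsilon>0$ and all large $L$ this gives
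\[
\limsup_{n\to\infty}\PP\Big(\sup_{j>L}\max_{k\in K_j}|\nu_n(g^n_{j,k})|/w_j>\varepsilon\Big)\lesssim\sum_{j>L}2^je^{-j}\lesssim(2/e)^L .
\]
By Lemma~\ref{lem:fidi} and the portmanteau theorem, $\G$ obeys the same bound, first for finitely many levels and then for all $j>L$. In particular $\G\in\M_0(w)$ almost surely. Now let $F$ be bounded and Lipschitz on $\M_0(w)$. Deleting the levels $j>L$ changes the expectation of $F$ by $O(\varepsilon+(2/e)^L)$, both for $\G$ and, as $n\to\infty$, for $(\nu_n(g^n_{j,k}))$. The truncated arrays converge by Lemma~\ref{lem:fidi}. Let $L\to\infty$ and then $\varepsilon\to0$.
\end{proof}

The invariant density is estimated by
\[
\hat\mu_J=\sum_k\mu_n(\phi_{J+1,k})\phi_{J+1,k},\qquad\text{so that}\quad\langle\hat\mu_J,f\rangle=\mu_n(\pi_Jf).
\]
The first limit theorem of \cite{ST} follows immediately, under slightly weaker conditions.

\begin{theorem}\label{thm:mu}
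Grant Assumption~\ref{ass:chain}, and let $\mu$ have a density, again called $\mu$, in $C^s(D)$ with $0<s<N$. Suppose that $\sqrt j/w_j\to0$, $\sqrt n\,2^{-J_n(s+1/2)}/w_{J_n}\to0$ and $J_n2^{J_n}=o(n)$. Then $\sqrt n(\hat\mu_{J_n}-\mu)\tod\G_\mu$ in $\M_0(w)$, where $\G_\mu$ is centred Gaussian with covariances $\Sigma_{\psi_{j,k},\psi_{l,m}}$.
\end{theorem}

\begin{proof}
The second condition forces $J_n\to\infty$. By \eqref{eq:jackson} it also shows that the levels $j>J_n$ contribute $o(1)$. For the other levels use Proposition~\ref{prop:array} with $a_j=1$ and $g^n_{j,k}=\psi_{j,k}\one_{\{j\le J_n\}}$.
\end{proof}

\section{Application to diffusions}\label{sec:diff}

\subsection{The sampled diffusion as a Markov chain}

From now on $Z_k=X_{k\Delta}$, with $X$ as in the introduction. We work under the conditions of the drift results in \cite{ST}.

\begin{assumption}\label{ass:diff}
The drift $b\in C^1(\R)$ has a bounded derivative and belongs to $C^s(D)$ for some $s\ge1$. There are $c_0,R>0$ with $\sgn(y)b(y)\le-c_0$ for $|y|\ge R$.
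\end{assumption}

As in \cite{ST}, the order $N$ of the wavelets is taken sufficiently large. All we need is $N>s+1$ and $\phi,\psi\in C^{5/2}$.

It is classical that $X$ is reversible with respect to the probability density
\[
\mu(y)\propto\exp\Big(2\int_0^yb(z)\,\dd z\Big),
\]
and that its Dirichlet form is the closure of $\frac12\|g'\|_\mu^2$ on $C_c^\infty(\R)$. The density $\mu$ is positive, bounded and twice continuously differentiable, and it lies in $C^{s+1}(D)$.

\begin{proposition}\label{prop:check}
Under Assumption~\ref{ass:diff} the chain $(Z_k)$ satisfies Assumption~\ref{ass:chain}, and
\begin{equation}\label{eq:smooth}
\big\|P|g|\big\|_\infty\le B\|g\|_{L^1(\R)},\qquad B=\frac{e^{\Delta\|b'\|_\infty}}{\sqrt{2\pi\Delta}} .
\end{equation}
\end{proposition}

The proof combines two known devices: Hardy's inequality (cf.\ \cite{Muck}) and conditioning on the Brownian bridge (used for density bounds in \cite{CMP}, for example). Much finer density estimates are in \cite{MPZ}.

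\begin{proof}
Let $G(y)=\int_y^\infty\mu$ for $y\ge0$ and $G(y)=\int_{-\infty}^y\mu$ for $y<0$. For $z\ge y\ge R$ we have $\mu(z)\le\mu(y)e^{-2c_0(z-y)}$, and similarly on the left. Hence $G\le c\mu$ on $\R$ for some $c>0$. For $g\in C_c^\infty(\R)$ and $h=g-g(0)$, integration by parts on both half-lines gives
\[
\|h\|_\mu^2=2\int\sgn(y)\,h(y)g'(y)G(y)\,\dd y\le2c\|h\|_\mu\|g'\|_\mu .
\]
Thus $\|g^\circ\|_\mu^2\le\|h\|_\mu^2\le4c^2\|g'\|_\mu^2$. A Poincar\'e inequality $\|g^\circ\|_\mu^2\le C_P\,\mathcal D(g)$ for the Dirichlet form $\mathcal D$ of a symmetric Markov semigroup $(P_t)$ implies $\|P_tg^\circ\|_\mu\le e^{-t/C_P}\|g^\circ\|_\mu$ \cite[Thm.~4.2.5]{BGL}. So the contraction holds with $\rho=e^{-\Delta/(8c^2)}$.

Next, write $W_t=W_t^0+t\xi/\Delta$ on $[0,\Delta]$, where $\xi=W_\Delta$ is independent of the bridge $W^0$. Fix the starting point and the path $W^0$. Then $X_t-W_t^0$ solves an ordinary differential equation with parameter $\xi$, and $Y=\partial X/\partial\xi$ solves $\dot Y=b'(X)Y+1/\Delta$ with $Y_0=0$. Hence
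\[
\frac{\partial X_\Delta}{\partial\xi}=\frac1\Delta\int_0^\Delta\exp\Big(\int_t^\Delta b'(X_u)\,\dd u\Big)\dd t\ge e^{-\Delta\|b'\|_\infty}.
\]
The density of $\xi$ is at most $(2\pi\Delta)^{-1/2}$. So $X_\Delta$ has a density bounded by $B$, conditionally on $W^0$ and therefore unconditionally. This is \eqref{eq:smooth}.

In particular $P(x,\cdot)$ has a density $q$ with respect to $\mu$. For every Borel set $E$ and every $L>0$,
\[
|P^{m+1}(x,E)-\mu(E)|=|\mu(q\,P^m\one_E^\circ)|\le L\rho^m+\mu(q\one_{\{q>L\}}).
\]
Letting $m\to\infty$ and then $L\to\infty$ gives $\varepsilon_m\to0$.
\end{proof}

\subsection{Estimation of the drift}

For integers $J\ge j_0$ and $U\ge0$, the estimator of \cite{ST} is
\[
\hat b_{J,U}=\frac12\sum_{j\le J}\sum_{k\in K_j}\big\langle(\log\hat\mu_{J+U})',\psi_{j,k}\big\rangle\psi_{j,k}.
\]
We set it to zero if $\hat\mu_{J+U}$ fails to be positive on the supports involved. Its fluctuations are described by the functions
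\[
f_{j,k}=-\frac{\psi_{j,k}'}{2\mu},
\]
and we let $\G_b$ be the centred Gaussian array with covariances $\Sigma_{f_{j,k},f_{l,m}}$.

\begin{definition}[\cite{ST}]
Increasing weights $w$ are \emph{admissible} if $\sqrt j\,2^j/w_j\to0$ and if $2^{j\delta}/w_j$ is eventually increasing for some $\delta\in(1,2]$.
\end{definition}

\begin{theorem}\label{thm:drift}
Grant Assumption~\ref{ass:diff}, and let $w$ be admissible. Let $J_n\to\infty$, $U_n\ge0$ and $H_n=J_n+U_n$ satisfy
\begin{equation}\label{eq:levels}
\frac{\sqrt n\,2^{-J_n(s+1/2)}}{w_{J_n}}\to0,\qquad\sqrt n\,2^{-2H_n(s+1)}\to0,\qquad\frac{H_n2^{H_n}}{\sqrt n}\to0 .
\end{equation}
Then $\sqrt n(\hat b_{J_n,U_n}-b)\tod\G_b$ in $\M_0(w)$. If $(J_n',U_n')$ is another such sequence, then $\sqrt n\,\|\hat b_{J_n,U_n}-\hat b_{J_n',U_n'}\|_\M\to0$ in probability.
\end{theorem}

The proof is given in Section~\ref{sec:proofclt}. The first assertion contains the corresponding theorem of \cite{ST}, which has $2s+1$ in place of $2(s+1)$ in the second condition and $2^{2H_n}$ in place of $2^{H_n}$ in the third. The second assertion is what will let us choose the level from the data.

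\section{Adaptive confidence bands for the drift}\label{sec:adapt}

We now describe the construction of \cite{ST}. Fix a maximal regularity $r>1$ and integers with
\[
2^{J_{\min}}\asymp\Big(\frac n{\log n}\Big)^{1/(2r+3)},\qquad2^{J_{\max}}\asymp\frac{n^{1/4}}{(\log n)^2},\qquad2^{U_n}\asymp\log n .
\]
Write $\J_n=\{J_{\min},\dots,J_{\max}\}$, $\hat b_J=\hat b_{J,U_n}$ and $\tau_J=\sqrt{2^{3J}J/n}$. The drift is assumed to be self-similar.

\begin{assumption}\label{ass:self}
The regularity $s$ in Assumption~\ref{ass:diff} lies in $[1,r]$, and there are $0<d_1<d_2$ and $J_0$ such that
\[
d_12^{-Js}\le\|\pi_Jb-b\|_{L^\infty(I)}\le d_22^{-Js}\qquad\text{for all }J\ge J_0 .
\]
\end{assumption}

For a constant $K>0$, the oracle level and Lepski's choice are
\begin{align*}
J_n^*&=\min\big\{J\in\J_n:(d_2+1)2^{-Js}\le\tfrac K4\tau_J\big\},\\
\hat J_n&=\min\big\{J\in\J_n:\|\hat b_J-\hat b_j\|_{L^\infty(I)}\le K\tau_j\text{ for all }j\in\J_n,\ j>J\big\}.
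\end{align*}
The inequality defining $J_n^*$ says that $J2^{J(2s+3)}$ is at least a fixed multiple of $n$. Since $1\le s\le r$, the level $J_n^*$ exists for large $n$, and for $J=J_n^*+O(1)$ we have
\begin{equation}\label{eq:oracle}
2^J\asymp\Big(\frac n{\log n}\Big)^{1/(2s+3)},\qquad\tau_J\asymp2^{-Js}\asymp\Big(\frac n{\log n}\Big)^{-s/(2s+3)} .
\end{equation}
In \cite{ST} the constant $K$ is taken large in terms of the wavelet, a lower bound for $\mu$ and the asymptotic variances. The variances are in fact not needed: we allow any
\begin{equation}\label{eq:K}
K\ge14\,c_\psi\|\psi'\|_{L^2}\big(\inf\nolimits_I\mu\big)^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:lepski}
Grant Assumptions~\ref{ass:diff} and~\ref{ass:self} and \eqref{eq:K}. With $M=1+\lceil\log_2(56(d_2+1)/d_1)\rceil$ we have $\PP(J_n^*-M\le\hat J_n\le J_n^*)\to1$.
\end{lemma}

This lemma is proved in Section~\ref{sec:prooflepski}. The data-driven estimator is $\hat b=\hat b_{\hat J_n}$.

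\begin{corollary}\label{cor:clt}
Under the conditions of Lemma~\ref{lem:lepski}, $\sqrt n(\hat b-b)\tod\G_b$ in $\M_0(w)$ for all admissible $w$.
\end{corollary}

\begin{proof}
Fix $m\in\{0,\dots,M\}$ and let $J=J_n^*-m$. By \eqref{eq:oracle} the first quantity in \eqref{eq:levels} is of order $\sqrt J2^J/w_J\to0$. The other two tend to zero because $\frac{2s+2}{2s+3}>\frac12>\frac1{2s+3}$. So Theorem~\ref{thm:drift} applies to each of these $M+1$ sequences. With probability tending to one,
\[
\sqrt n\,\|\hat b-\hat b_{J_n^*}\|_\M\le\sum_{m=1}^M\sqrt n\,\|\hat b_{J_n^*-m}-\hat b_{J_n^*}\|_\M ,
\]
and the right-hand side is $o_P(1)$. Slutsky's lemma finishes the proof.
\end{proof}

To define the band, put
\[
u_n=\frac{w_{J_n^*}2^{-J_n^*}}{\sqrt{J_n^*}},\qquad\hat u_n=\frac{w_{\hat J_n}2^{-\hat J_n}}{\sqrt{\hat J_n}},\qquad t_n=\sqrt{\hat u_n}.
\]
For admissible $w$ we have $\hat u_n\to\infty$, because $\hat J_n\ge J_{\min}$. Let $v_n$ be positive random variables with $v_n^{-1}=o_P(1)$ and $v_n=o_P(\log\hat u_n)$. The regularity is estimated by
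\[
\hat s_n=\max(1,\tilde s_n),\qquad\tilde s_n=\frac{\log_2(n/\log n)}{2(\hat J_n+v_n)}-\frac32\Big(1+\frac{v_n}{\hat J_n}\Big).
\]
For a random critical value $\hat\zeta_n\ge0$, the band and its diameter are
\begin{gather*}
\tilde{\mathcal E}_n=\Big\{f:\|f-\hat b\|_\M<\frac{\hat\zeta_n}{\sqrt n},\ \|f\|_{C^{\hat s_n}(D)}\le t_n\Big\},\\
|\tilde{\mathcal E}_n|_\infty=\sup\big\{\|f-g\|_{L^\infty(I)}:f,g\in\tilde{\mathcal E}_n\big\}.
\end{gather*}

\begin{theorem}\label{thm:main}
Grant Assumptions~\ref{ass:diff} and~\ref{ass:self} and \eqref{eq:K}, and let $w$ be admissible. For $0<\beta\le\alpha<1$ let $\zeta_\beta>0$ satisfy $\PP(\|\G_b\|_\M\ge\zeta_\beta)\le\beta$. Suppose that $\PP(\hat\zeta_n\ge\zeta_\beta-\varepsilon)\to1$ for every $\varepsilon>0$. Then
\[
\liminf_{n\to\infty}\PP(b\in\tilde{\mathcal E}_n)\ge1-\beta\ge1-\alpha
\]
and
\[
|\tilde{\mathcal E}_n|_\infty=O_P\Big((1+\hat\zeta_n)\Big(\frac n{\log n}\Big)^{-s/(2s+3)}u_n\Big).
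\]
In particular, $|\tilde{\mathcal E}_n|_\infty=O_P\big((n/\log n)^{-s/(2s+3)}u_n\big)$ if $\hat\zeta_n=O_P(1)$.
\end{theorem}

\begin{proof}
We work on the event of Lemma~\ref{lem:lepski}. There $\log_2(n/\log n)=(2s+3)\hat J_n+O(1)$ by \eqref{eq:oracle}, so that
\[
s-\tilde s_n=\frac{(s+\frac32)v_n+O(1)}{\hat J_n+v_n}+\frac{3v_n}{2\hat J_n}.
\]
Since $v_n\to\infty$ in probability and $s\ge1$, with probability tending to one
\begin{equation}\label{eq:shat}
0\le\hat J_n(s-\hat s_n)\le Cv_n .
\end{equation}

\emph{Coverage.} On \eqref{eq:shat} we have $\|b\|_{C^{\hat s_n}(D)}\le C\|b\|_{C^s(D)}\le t_n$ for large $n$. By Corollary~\ref{cor:clt} and the portmanteau theorem, for every $\varepsilon>0$,
\[
\liminf_n\PP(b\in\tilde{\mathcal E}_n)\ge\liminf_n\PP\big(\sqrt n\|\hat b-b\|_\M<\zeta_\beta-\varepsilon\big)\ge\PP\big(\|\G_b\|_\M<\zeta_\beta-\varepsilon\big).
\]
As $\varepsilon\downarrow0$ the right-hand side increases to $\PP(\|\G_b\|_\M<\zeta_\beta)\ge1-\beta$.

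\emph{Diameter.} Let $f,g\in\tilde{\mathcal E}_n$. Bound $\pi_{\hat J_n}(f-g)$ by \eqref{eq:sup} and the rest of $f-g$ by \eqref{eq:jackson}. On \eqref{eq:shat} this gives
\begin{align*}
\|f-g\|_{L^\infty(I)}&\lesssim\hat\zeta_nn^{-1/2}2^{\hat J_n/2}w_{\hat J_n}+t_n2^{-\hat J_n\hat s_n}\\
&\le\hat\zeta_n\tau_{\hat J_n}\hat u_n+\hat u_n^{1/2}\,2^{Cv_n}\,2^{-\hat J_ns}.
\end{align*}
As $v_n=o_P(\log\hat u_n)$, we have $2^{Cv_n}\le\hat u_n^{1/2}$ with probability tending to one. Also $\hat u_n\lesssim u_n$, because $w$ is increasing and $J_n^*-M\le\hat J_n\le J_n^*$. Now apply \eqref{eq:oracle}.
\end{proof}

\begin{remark}
The final theorem of \cite[Sect.~3]{ST} is the case $\beta=\alpha/(M+1)$. Theorem~\ref{thm:main} also allows $\beta=\alpha$, so the level of the critical value no longer involves the unknown $d_1$ and $d_2$.

The condition $\hat\zeta_n=O_P(1)$ is not listed in \cite{ST}, but the diameter bound there uses it, and it cannot be dropped. Indeed, for $\hat\zeta_n=\zeta_\beta+\sqrt n(\|\hat b\|_\M+\|1\|_\M)$ the band eventually contains the constant functions $0$ and $1$. As in the theorem of \cite{ST}, coverage is asserted for each fixed $b$. We do not treat the uniform version sketched after that theorem.
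\end{remark}

\section{Proof of Theorem~\ref{thm:drift}}\label{sec:proofclt}

Let $k\in K_j$ and $H\ge\max(j,j_0)$. Both $f_{j,k}$ and $\pi_Hf_{j,k}$ vanish outside a subinterval of $S$ of length $O(2^{-j})$. Since $\phi',\psi'\in C^{3/2}$ and $1/\mu$ is twice continuously differentiable, $\|f_{j,k}\|_{C^{3/2}(\R)}\lesssim2^{3j}$. So \eqref{eq:jackson} gives
\begin{equation}\label{eq:test}
\|f_{j,k}\|_\infty\lesssim2^{3j/2},\qquad\|f_{j,k}-\pi_Hf_{j,k}\|_\infty\lesssim2^{3j/2}\,2^{-3(H-j)/2}.
\end{equation}
Taking the length of the support into account,
\begin{equation}\label{eq:norms}
\|\pi_Hf_{j,k}\|_\infty\lesssim2^{3j/2},\qquad\|\pi_Hf_{j,k}\|_\mu\lesssim2^j,\qquad\|\pi_Hf_{j,k}\|_{L^1}\lesssim2^{j/2}.
\end{equation}
We linearise the estimator simultaneously over a set of levels, so that the result can be used again in Section~\ref{sec:prooflepski}.

\begin{lemma}\label{lem:lin}
Grant Assumption~\ref{ass:diff}. Let $U_n\ge0$, and write $H=J+U_n$. Let $\mathcal L_n$ be finite sets of levels with $\min\mathcal L_n\to\infty$ and $\max_{J\in\mathcal L_n}H2^H=o(n)$. With probability tending to one, for all $J\in\mathcal L_n$, $j\le J$ and $k\in K_j$,
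\[
\Big|\langle\hat b_{J,U_n}-b,\psi_{j,k}\rangle-\frac{\nu_n(\pi_Hf_{j,k})}{\sqrt n}\Big|\lesssim2^{j/2}\eta_H^2+2^{2j}2^{-H(s+5/2)},
\]
where $\eta_H=\sqrt{H2^H/n}+2^{-H(s+1)}$.
\end{lemma}

\begin{proof}
For each $H$, only $O(2^H)$ of the functions $\phi_{H+1,k}$ do not vanish on $S$. Apply Lemma~\ref{lem:max} to all of them, for all $J\in\mathcal L_n$, with $V=C$ and $\theta=H$. Since $\sum_{J\in\mathcal L_n}2^He^{-H}\to0$, with probability tending to one they all satisfy $|\nu_n(\phi_{H+1,k})|\lesssim\sqrt H$. We have $\hat\mu_H-\pi_H\mu=n^{-1/2}\sum_k\nu_n(\phi_{H+1,k})\phi_{H+1,k}$, so together with \eqref{eq:jackson} this yields
\[
\|\hat\mu_H-\mu\|_{L^\infty(S)}\lesssim\eta_H\qquad\text{for all }J\in\mathcal L_n .
\]
In particular $|\hat\mu_H/\mu-1|\le\frac12$ on $S$ for large $n$. Integrate by parts and use $|\log(1+y)-y|\le y^2$ for $|y|\le\frac12$:
\begin{align*}
\langle\hat b_{J,U_n}-b,\psi_{j,k}\rangle&=-\tfrac12\big\langle\log(\hat\mu_H/\mu),\psi_{j,k}'\big\rangle\\
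&=\langle\hat\mu_H-\mu,f_{j,k}\rangle+O\big(\eta_H^2\|\psi'_{j,k}\|_{L^1}\big).
\end{align*}
Here $\|\psi_{j,k}'\|_{L^1}\lesssim2^{j/2}$. As $\pi_H$ is an orthogonal projection,
\[
\langle\hat\mu_H-\mu,f_{j,k}\rangle=\frac{\nu_n(\pi_Hf_{j,k})}{\sqrt n}-\langle\mu-\pi_H\mu,\,f_{j,k}-\pi_Hf_{j,k}\rangle .
\]
By \eqref{eq:jackson} and \eqref{eq:test}, the last inner product is at most a constant times
\[
2^{-H(s+1)}\cdot2^{-j}\cdot2^{3j/2}2^{-3(H-j)/2}=2^{2j}2^{-H(s+5/2)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drift}]
Let $g_{j,k}^n=\one_{\{j\le J_n\}}\pi_{H_n}f_{j,k}$ and $\Gamma_n=(\nu_n(g^n_{j,k}))_{j,k}$. Admissibility gives $2^{j/2}\lesssim w_j$ and $\max_{j\le J}2^{2j}/w_j\lesssim2^{2J}/w_J$. Use Lemma~\ref{lem:lin} with $\mathcal L_n=\{J_n\}$ for the levels $j\le J_n$, and \eqref{eq:jackson} for the coefficients of $b$ at the levels $j>J_n$. With probability tending to one,
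\[
\big\|\sqrt n(\hat b_{J_n,U_n}-b)-\Gamma_n\big\|_\M\lesssim\sqrt n\,\eta_{H_n}^2+\frac{\sqrt n\,2^{-J_n(s+1/2)}}{w_{J_n}},
\]
which tends to zero by \eqref{eq:levels}. By \eqref{eq:test} and \eqref{eq:norms}, Proposition~\ref{prop:array} applies with $a_j=2^j$ and limits $f_{j,k}$. Hence $\Gamma_n\tod\G_b$.

Given a second sequence of levels, with array $\Gamma_n'$, apply the same proposition to the differences of the two families of functions. Their limits are zero, so $\|\Gamma_n-\Gamma_n'\|_\M\to0$ in probability.
\end{proof}

\section{Proof of Lemma~\ref{lem:lepski}}\label{sec:prooflepski}

In this section $\|\cdot\|$ is the norm of $L^\infty(I)$, $H=J+U_n$, and $n$ is large.

\emph{Step 1: A uniform error bound.} We show that, with probability tending to one,
\begin{equation}\label{eq:good}
\|\hat b_J-\pi_Jb\|\le\tfrac K4\tau_J+\min(1,d_1/2)\,2^{-Js}\qquad\text{for all }J\in\J_n .
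\end{equation}
Put $A=\frac12\|\psi'\|_{L^2}(\inf_I\mu)^{-1/2}$, so that \eqref{eq:K} reads $7c_\psi A\le K/4$. Let $j\le J$ and $k\in K_j$. The support of $\psi_{j,k}$ lies within distance $O(2^{-j})$ of $I$, and $1/\mu$ is Lipschitz on $S$. Hence
\[
\|f_{j,k}\|_\mu^2=\int\frac{(\psi_{j,k}')^2}{4\mu}\le A^22^{2j}+C2^j,
\]
where the level $j=-1$ is absorbed into $C$. By \eqref{eq:test}, $\|f_{j,k}-\pi_Hf_{j,k}\|_\mu\lesssim2^j2^{-3U_n/2}$, and $U_n\to\infty$. By \eqref{eq:smooth} and \eqref{eq:norms}, the second summand of $Q(\pi_Hf_{j,k})$ in \eqref{eq:Q} is $O(2^{3j/2})$. Altogether,
\[
Q(\pi_Hf_{j,k})\le V_j:=\big(\tfrac32A2^j+C2^{3j/4}\big)^2 .
\]
Apply Lemma~\ref{lem:max} to all triples $(J,j,k)$, with $V=V_j$ and $\theta=J$. This is allowed because $\|\pi_Hf_{j,k}\|_\infty^2J/V_j\lesssim J2^J=o(n)$. As $\sum_{J\in\J_n}2^Je^{-J}\to0$, with probability tending to one we have $|\nu_n(\pi_Hf_{j,k})|\le3\sqrt{V_jJ}$ for all these triples. Now \eqref{eq:sup} and Lemma~\ref{lem:lin} with $\mathcal L_n=\J_n$ give
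\[
\|\hat b_J-\pi_Jb\|\le3c_\psi\sqrt{\frac Jn}\sum_{j\le J}2^{j/2}\sqrt{V_j}+C\big(2^J\eta_H^2+2^{-Js}2^{-U_n(s+5/2)}\big).
\]
Uniformly in $J\in\J_n$, the first term is at most $(c\,c_\psi A+o(1))\tau_J$ with $c=\frac92(1-2^{-3/2})^{-1}<7$. Moreover,
\[
2^J\eta_H^2\lesssim\frac{H2^{J+H}}n+2^{-J(2s+1)}=o(\tau_J)+o(2^{-Js}).
\]
This proves \eqref{eq:good}.

\emph{Step 2: A deterministic argument.} Assume \eqref{eq:good}, and write $e_J=\|\hat b_J-b\|$. By Assumption~\ref{ass:self},
\begin{equation}\label{eq:two}
\tfrac{d_1}22^{-Js}-\tfrac K4\tau_J\le e_J\le(d_2+1)2^{-Js}+\tfrac K4\tau_J\qquad\text{for all }J\in\J_n .
\end{equation}
The sequence $\tau_j$ is increasing, so the definition of $J_n^*$ gives $e_j\le\frac K2\tau_j$ for all $j\in\J_n$ with $j\ge J_n^*$. For these $j$ we get $\|\hat b_{J_n^*}-\hat b_j\|\le K\tau_j$. Thus $\hat J_n\le J_n^*$.

Suppose that $\hat J_n<J_n^*$. By the definition of $\hat J_n$, $e_{\hat J_n}\le K\tau_{J_n^*}+e_{J_n^*}\le\frac32K\tau_{J_n^*}$. Combine this with the lower bound in \eqref{eq:two}, with $\tau_J\le4\tau_{J-1}$, and with the minimality of $J_n^*$:
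\[
\tfrac{d_1}22^{-\hat J_ns}\le\tfrac74K\tau_{J_n^*}\le7K\tau_{J_n^*-1}<28(d_2+1)2^{-(J_n^*-1)s}.
\]
So $2^{(J_n^*-1-\hat J_n)s}<56(d_2+1)/d_1$. Since $s\ge1$, this gives $J_n^*-\hat J_n\le M$.\qed

\end{document}
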